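\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\places}{\Omega_K}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\norm}{N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title[Non-solvable extensions with prescribed norms]{Constructing non-solvable extensions with prescribed norms}
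\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$ we construct a number field $K_G$ with the following property. Over each number field $K\supset K_G$, every extension of $G$ by a finite solvable group is the Galois group of an extension $L/K$ from which finitely many prescribed elements of $K^\times$ are norms. This answers a question of Frei, Loughran and Newton for every finite group, over all sufficiently large number fields. We also show that, for any Galois extension of number fields, a single solvable base change solves all embedding problems with solvable kernel.

We combine Demeio's theorem on homogeneous spaces with a description of their unramified Brauer groups and with constellations of primes in number fields. The groups $\SL_2(\F_p)$ and the Monster serve as examples.
\end{abstract}

\maketitle
\tableofcontents

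\section{Introduction}

Which elements of a number field $K$ are norms from a given finite extension $L$? Frei, Loughran and Newton \cite{FLN} turned this old question around. Given a finite group $\Gamma$ and $\alpha_1,\ldots,\alpha_t\in K^\times$, they asked for a Galois extension $L/K$ with group $\Gamma$ such that all the $\alpha_i$ lie in $\norm_{L/K}(L^\times)$.

When the $\alpha_i$ are equal to $1$, this is the inverse Galois problem. Accordingly, the general results available so far concern solvable groups.

\begin{theorem}[\cite{FLN,HW24,Demeio}]\label{thm:known}
Let $K$ be a number field, $\Gamma$ a finite solvable group and $\alpha_1,\ldots,\alpha_t\in K^\times$. Then the $\alpha_i$ are norms from some Galois extension of $K$ with group $\Gamma$.
\end{theorem}

For abelian groups this is \cite[Theorem 1.1]{FLN}. It was proved there by counting, and by a geometric argument in the appendix of Harpaz and Wittenberg. Frei and Richard \cite{FR} gave an explicit construction. Harpaz and Wittenberg \cite[Theorem 4.16]{HW24} extended the result to supersolvable groups. The solvable case follows formally from a recent theorem of Demeio (Theorem \ref{thm:demeio} below), and we do not claim it as new.
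\smallskip

Our main result applies to every finite group. The base field has to be large enough, but the requirement involves neither the elements $\alpha_i$ nor the solvable radical of the group.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group generated by $d\geq 1$ elements. There is a number field $K_G$ of degree at most $|G|^d$ with the following property.

Let $K\supset K_G$ be a number field and $\alpha_1,\ldots,\alpha_t\in K^\times$. Let $\Gamma$ be a finite group with a solvable normal subgroup $N$ such that $\Gamma/N\simeq G^k$ for some $k\geq 1$. Then there is a Galois extension $L/K$ with
\[
\Gal(L/K)\simeq\Gamma\quad\text{ and }\quad\{\alpha_1,\ldots,\alpha_t\}\subset\norm_{L/K}(L^\times).
\]
Moreover, $L$ can be chosen linearly disjoint from a given finite extension of $K$, and such that finitely many given places of $K$ split completely in $L$.
\end{theorem}

For $\Gamma=G$, this answers the question of \cite{FLN} over all number fields containing $K_G$. For trivial $G$ we have $K_G=\Q$ and recover Theorem \ref{thm:known}. We do not settle the question over $\Q$ for all groups, which would solve the inverse Galois problem.
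\smallskip

Theorem \ref{thm:main} appears to be new even without the norms. Each finite group is a Galois group over some number field, but here one field serves for all extensions of $G$ by solvable groups. The difficulty lies with non-split extensions, which are not covered by Shafarevich's theorem on split embedding problems with nilpotent kernel \cite[Chapter IX, \S6]{NSW}. Neukirch's local-global principle \cite{Neukirch} allows non-split extensions, but not kernels of even order.

\begin{corollary}\label{cor:profinite}
Let $\mathcal G$ be a profinite group with an open prosolvable subgroup. Then there is a number field over which every finite quotient of $\mathcal G$ is a Galois group, with any finitely many prescribed norms.
\end{corollary}

This applies to every compact $p$-adic Lie group and to the universal Frattini cover of every finite group. By contrast, Fried's theory of modular towers predicts that the finite Frattini covers of a non-trivial perfect group cannot all be realised \emph{regularly} over one number field with a bounded number of branch points, see \cite{FK}.
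\smallskip

Our second theorem starts from a given Galois extension. It is well known that any single embedding problem becomes solvable after a suitable base change. We show that one base change handles all of them.

\begin{theorem}\label{thm:basechange}
Let $L/K$ be a Galois extension of number fields with group $G$, given by $\rho:\Gal(\bar K/K)\to G$. There is a finite extension $K'/K$, linearly disjoint from $L$, with the following property. For every epimorphism $\Gamma\to G$ of finite groups, the restriction of $\rho$ to $\Gal(\bar K/K')$ lifts to $\Gamma$. If the kernel of $\Gamma\to G$ is solvable, then the lift can be chosen surjective.

One can take $K'/K$ to be Galois with solvable group, or alternatively of degree $|G|^2$.
\end{theorem}

Thus, if $G$ is a Galois group over $\Q$, then all extensions of $G$ by finite solvable groups are Galois groups over a single solvable number field.
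\smallskip

In \S\ref{sec:illustrations} we exhibit small fields for which the conclusion of Theorem \ref{thm:main} holds. For $G=\SL_2(\F_p)$ with $p\geq5$ one can take $\Q(\zeta_p,\sqrt[p]{2})$. For the Monster, one can take a cyclic extension of $\Q(\zeta_{29})$ of degree dividing $87$.
\smallskip

We rely on two deep recent results: Demeio's theorem, and the constellation theorem of Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY}. If $N$ is trivial, then Demeio's theorem can be replaced by its abelian case, due to Borovoi \cite{Borovoi}. Several further ideas come from earlier work. The proof of Theorem \ref{thm:main} follows the pattern of the fibration method \cite{Harari,HW16}, in which linear patterns of primes were used in \cite{HSW}. Over $\Q$, the theory of \cite{HW16} could replace our argument in \S\ref{sec:fibre}, but $K_G$ is in general larger than $\Q$. Lemma \ref{lem:classes} is a version, for spaces that need not have a rational point, of a result of Lucchini Arteche \cite[\S5]{LA}, and is related to the horizontal Brauer group of \cite{Demeio}. The invariant in \S\ref{sec:invariant} is of the same kind as Kim's arithmetic Chern--Simons invariant \cite{Kim}.

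\subsection*{Outline of the construction}
The construction in \cite{FR} makes the $\alpha_i$ local norms and then forces the Hasse norm principle by producing large decomposition groups. For a general group we have no way of producing these. Instead, we encode the norm conditions and the kernel $N$ together in one embedding problem with solvable kernel (\S\ref{sec:norms}). Its solutions correspond to rational points on a homogeneous space of $\SL_m$. By Demeio's theorem, it suffices to find local points that satisfy the Brauer--Manin conditions (\S\ref{sec:lifts}). In \S\ref{sec:classes} we show that these conditions are given by finitely many cochains that do not depend on the ground field.

The field $K_G$ is a field of definition for a $G$-cover of the projective line with rational branch points and a completely split fibre above $\infty$ (\S\ref{sec:covers}). For this fibre the embedding problem has an obvious solution, which is not surjective. We move to a connected fibre that is close to $\infty$ at finitely many places, and that meets the branch points only modulo primes splitting completely in a large auxiliary field. The constellation theorem provides such fibres (\S\ref{sec:supply}). In \S\ref{sec:fibre} we check that they inherit the Brauer--Manin conditions from the fibre above $\infty$.

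Theorem \ref{thm:basechange} is proved in \S\ref{sec:basechange}. After a first base change, the same cochains yield obstructions that are all killed by $|G|$. A second base change of degree $|G|$ removes them simultaneously.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation}
We write $\Gal_k$ for the absolute Galois group of a field $k$. Number fields are subfields of $\bar\Q$. For a number field $K$, we denote by $\places$ its set of places, by $\OO_K$ its ring of integers and by $\OO_S$ its ring of $S$-integers. We regard each $\Gal_{K_v}$ as a subgroup of $\Gal_K$. A finite place $v$ is identified with its prime ideal and its normalised valuation, and $\OO_v$ is the valuation ring of $K_v$.

Morphisms of profinite groups and cochains are always continuous. We write cochains additively, and use the same symbol for a cochain and its inflations. The group of roots of unity whose order divides a power of $n$ is denoted by $\mu_{n^\infty}$. For $i\geq 2$, the $i$-th cohomology with coefficients in $\mu_{n^\infty}$ is the $n$-primary part of the $i$-th cohomology with coefficients in $\bar\Q^\times$. We use two theorems of Tate, see \cite[\S11.4]{Tate} and \cite[\S6]{SerreDurham}: every number field $K$ satisfies
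\begin{equation}\label{eq:tate}
H^3(K,\mu_{n^\infty})=0\quad\text{ and }\quad H^2(K,\Q/\Z)=0.
\end{equation}

For a smooth $k$-variety $V$, we write $\Br_\nr V\subset\Br V$ for the Brauer group of a smooth compactification. Classes coming from $\Br k$ are called \emph{constant}. We refer to \cite{CTS} for standard facts on Brauer groups.

\subsection{Lifts and homogeneous spaces}\label{sec:lifts}
Let $\Pi$ be a finite group and $R$ a solvable normal subgroup. Fix an embedding $\Pi\subset\SL_m(\Z)$ by permutation matrices. Let $k$ be a field of characteristic zero and $\rho:\Gal_k\to\Pi/R$ a morphism, not necessarily surjective. The fibre product
\[
\Pi_\rho=\Pi\times_{\Pi/R}\Gal_k
\]
acts on $\SL_{m,\bar k}$ through right translations and the Galois action. The quotient $V_\rho$ is a homogeneous space of $\SL_m$ over $k$ with geometric stabiliser $R$. We recall its basic properties, see \cite[\S3]{LA} and \cite{PS}.

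Let $k'\supset k$ be a field. A point of $V_\rho(k')$ determines a lift $\varphi:\Gal_{k'}\to\Pi$ of the restriction of $\rho$, up to conjugation by $R$. Every lift arises in this way, as $H^1(k',\SL_m)$ is trivial. If $k'$ is a local field, then the class of $\varphi$ is a locally constant function of the point. Moreover,
\[
\Br V_\rho=H^2(\Pi_\rho,\bar k^\times),
\]
compatibly with passage to closed subgroups of $\Pi_\rho$. Evaluation at a point is pull-back along the morphism $\Gal_{k'}\to\Pi_\rho$ given by its lift.

\begin{theorem}[{\cite[Theorem 1.1]{Demeio}}]\label{thm:demeio}
Let $V$ be a homogeneous space of a semisimple simply connected group over a number field $K$, with finite solvable geometric stabilisers. Then $V(K)$ is dense in the set of $(x_v)\in\prod_{v\in\places}V(K_v)$ that satisfy
\begin{equation}\label{eq:BM}
\sum_{v\in\places}\inv_v\beta(x_v)=0\quad\text{ for all }\beta\in\Br_\nr V.
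\end{equation}
\end{theorem}

We use it through the following standard consequence.

\begin{lemma}\label{lem:proper}
Let $K$ be a number field and $\rho:\Gal_K\to\Pi/R$ a morphism. Suppose that $(x_v)\in\prod_vV_\rho(K_v)$ satisfies \eqref{eq:BM}. Let $S\subset\places$ be finite and $M/K$ a finite extension. Then $\rho$ has a lift $\varphi:\Gal_K\to\Pi$ with $\varphi(\Gal_M)\supset R$, whose restriction to $\Gal_{K_v}$ is conjugate to the lift attached to $x_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
We may assume that $M/K$ is Galois and $\rho(\Gal_M)=1$. As $V_\rho$ is geometrically unirational, $\Br_\nr V_\rho$ is finite modulo constant classes. A finite set of representatives vanishes identically on $V_\rho(K_v)$ for almost all $v$. Choose distinct finite places $v_g\notin S$ of this kind, one for each $g\in R$, that split completely in $M$. Replace $x_{v_g}$ by a point whose lift is unramified and sends the Frobenius to $g$. This preserves \eqref{eq:BM}.

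Let $\varphi$ be attached to a rational point that approximates the $x_v$ at $S$ and at the places $v_g$. The subgroup $\varphi(\Gal_M)$ of $R$ meets every conjugacy class of $R$, and hence equals $R$.
\end{proof}

\subsection{Unramified classes}\label{sec:classes}
Keep $\Pi$ and $R$ as above. Let $n$ be divisible by every prime factor of $|\Pi|$, and put $\mu=\mu_{n^\infty}$. Let $\Delta$ be a topologically finitely generated profinite group, equipped with a morphism to $\Pi/R$ and a continuous action on $\mu$. Put
\[
P=\Pi\times_{\Pi/R}\Delta.
\]
We call a morphism $\delta:\Gal_k\to\Delta$, with $k$ a number field, \emph{admissible} if it is surjective and induces the Galois action on $\mu$. It then defines $\rho:\Gal_k\to\Pi/R$, and $\Pi_\rho=P\times_\Delta\Gal_k$.

\begin{lemma}\label{lem:classes}
There is a finite set $\YY$ of $2$-cochains of $P$ with values in $\mu$ that has the following properties.
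\begin{enumerate}
\item For $y\in\YY$, the coboundary $dy$ is the inflation of a $3$-cocycle $z_y$ of $\Delta$.
\item Let $\delta:\Gal_k\to\Delta$ be admissible. Up to a constant class, each element of $\Br_\nr V_\rho$ is represented by a cocycle $y-w$ of $\Pi_\rho$, where $y\in\YY$ and $w$ is a $2$-cochain of $\Gal_k$ with values in $\mu$ such that $dw=z_y$.
\end{enumerate}
\end{lemma}

Given $\delta$ and $y$, a cochain $w$ with $dw=z_y$ exists by \eqref{eq:tate}. Another choice of $w$ changes the class of $y-w$ by a constant class.

\begin{proof}
Let $\delta$ be admissible and $\beta\in\Br_\nr V_\rho$. Let $k'$ be the fixed field of $\ker\rho$. The index of $1\times\Gal_{k'}$ in $\Pi_\rho$ divides $|\Pi|$. The corestriction of any class $\gamma\in\Br k'$ from this subgroup to $\Pi_\rho$ is the constant class $|R|\operatorname{cor}_{k'/k}\gamma$. Hence $|\Pi|\beta$ is constant, and we may assume that $\beta\in H^2(\Pi_\rho,\mu)$. Let
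\[
1\to\mu\to\widetilde\Pi\to\Pi_\rho\to1
\]
be the corresponding extension, and let $\widetilde R\subset\widetilde\Pi$ be the preimage of $R$. It is a central extension of $R$ by $\mu$, so conjugation defines a continuous action of $\Pi_\rho$ on $\widetilde R$.

We claim that $1\times\ker\delta$ acts trivially. Let $k_\infty$ be the fixed field of $\ker\delta$, and let $g\in R$. The subgroup $\langle g\rangle\times\ker\delta$ of $\Pi_\rho$ corresponds to the variety $\SL_{m,k_\infty}/\langle g\rangle$. As $\mu\subset k_\infty$, this variety is stably rational, by Fischer's theorem and the no-name lemma. The pull-back of $\beta$ to it is unramified, and therefore constant. In other words, the restriction of $\beta$ to $\langle g\rangle\times\ker\delta$ is inflated from $\ker\delta$. So the lifts of $g$ to $\widetilde\Pi$ commute with the lifts of elements of $\ker\delta$, which proves the claim.

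Thus $P$ acts on $\widetilde R$, inducing the given actions on $\mu$ and $R$. There are only finitely many such pairs $(\widetilde R,\text{action})$ up to isomorphism, independently of $k$, $\delta$ and $\beta$. Indeed, $H^2(R,\mu)$ is finite. For fixed $\widetilde R$, the action of each of finitely many topological generators of $P$ is determined up to an element of the finite group $\Hom(R,\mu)$. For each pair, fix a set-theoretic section $g\mapsto\tilde g$ of $\widetilde R\to R$.

Fix also a set-theoretic section $u:\Pi/R\to\Pi$. For $\sigma\in\Gal_k$, put $u_\sigma=(u(\rho(\sigma)),\sigma)\in\Pi_\rho$. Then $u_\sigma u_\tau=f_{\sigma,\tau}u_{\sigma\tau}$, where $f_{\sigma,\tau}\in R$ depends only on $\rho(\sigma)$ and $\rho(\tau)$. Choose lifts $\tilde u_\sigma\in\widetilde\Pi$ continuously in $\sigma$, and define $w(\sigma,\tau)\in\mu$ by
\[
\tilde u_\sigma\tilde u_\tau=w(\sigma,\tau)^{-1}\,\tilde f_{\sigma,\tau}\,\tilde u_{\sigma\tau}.
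\]
The elements of $\Pi_\rho$ are uniquely of the form $gu_\sigma$ with $g\in R$. The cocycle attached to the section $gu_\sigma\mapsto\tilde g\tilde u_\sigma$ is $y-w$, where
\[
y(gu_\sigma,hu_\tau)=\tilde g\cdot{}^{u_\sigma}\tilde h\cdot\tilde f_{\sigma,\tau}\cdot\tilde\jmath^{\,-1}\quad\text{ with }\quad j=g\cdot{}^{u_\sigma}h\cdot f_{\sigma,\tau}\in R.
\]
By the claim, $y$ is a cochain of $P$, and it depends only on the pair $(\widetilde R,\text{action})$. Since $dy=dw$ on $\Pi_\rho$, the cochain $dy$ is invariant under $R$ in each variable. It is therefore inflated from $\Delta$. We take for $\YY$ the finite set of all $y$ that occur.
\end{proof}

\subsection{Split covers}\label{sec:covers}
We now introduce the covers that define $K_G$.

\begin{definition}\label{def:cover}
A \emph{$G$-cover} over a number field $K$ consists of a finite set $B\subset\OO_K$ with $|B|\geq2$ and a geometrically connected $G$-torsor $Y$ over $U=\PP^1_K\smallsetminus B$. The fibre above $c\in U(K)$ defines a morphism $\theta_c:\Gal_K\to G$, up to conjugation. The cover is \emph{split} if $\theta_\infty$ is trivial.
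\end{definition}

After a change of coordinate, every regular Galois extension of $K(x)$ with group $G$ and with $K$-rational branch points gives a $G$-cover. Any unramified rational point can play the role of $\infty$. A split cover remains split over every finite extension of $K$.

\begin{lemma}\label{lem:cover}
If $G$ is generated by $d\geq1$ elements, then there is a split $G$-cover over a number field $K_G$ of degree at most $|G|^d$.
\end{lemma}

\begin{proof}
Let $U=\PP^1_\Q\smallsetminus\{0,1,\ldots,d\}$. The point $\infty$ gives a decomposition $\pi_1(U)=\bar\pi\rtimes\Gal_\Q$, where $\bar\pi$ is free profinite of rank $d$ by Riemann's existence theorem. The group $\Gal_\Q$ acts continuously on the set of epimorphisms $\bar\pi\to G$, which is non-empty and has at most $|G|^d$ elements. Let $\Gal_{K_G}$ be the stabiliser of one of them. This epimorphism extends to a morphism $\bar\pi\rtimes\Gal_{K_G}\to G$ that is trivial on the second factor.
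\end{proof}

\subsection{Supply of primes}\label{sec:supply}
Fix an integral basis of $K$. For $X>0$, let $\OO_K(X)$ be the set of integers of $K$ whose coordinates have absolute value at most $X$. Let $\mathcal P$ be the set of prime elements of $\OO_K$.

\begin{theorem}[{\cite[Theorem 1.4]{KMMSY}}]\label{thm:constellations}
Suppose that $\mathcal A\subset\mathcal P$ satisfies
\[
\limsup_{X\to\infty}\frac{|\mathcal A\cap\OO_K(X)|}{|\mathcal P\cap\OO_K(X)|}>0.
\]
Then, for every finite set $B\subset\OO_K$, there are $\lambda\in\OO_K$ and a positive integer $\nu$ such that $\lambda-\nu b\in\mathcal A$ for all $b\in B$.
\end{theorem}

This theorem puts all the primes $\lambda-\nu b$ in the same set. That is enough for us, because we only need to approximate the single point $\infty$.

\begin{lemma}\label{lem:supply}
Let $B\subset\OO_K$ be finite with $|B|\geq2$, let $E/K$ be a finite Galois extension, $S_0$ a finite set of finite places and $a\geq1$. Then there is $c\in K$ such that
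\begin{enumerate}
\item $v(c)\leq-a$ for all $v\in S_0$, and
\item every finite place $v$ with $v(c-b)>0$ for some $b\in B$ splits completely in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick distinct $b_1,b_2\in B$ and put $\mathfrak m=(b_1-b_2)\prod_{v\in S_0}v^a$. Let $\mathcal A$ be the set of $\pi\in\mathcal P$ such that $\pi\equiv1\bmod\mathfrak m$ and $(\pi)$ splits completely in $E$. Write $D=[K:\Q]$.

By the Chebotarev density theorem, a positive proportion of the prime ideals of $K$ split completely in $E$ and in the ray class field modulo $\mathfrak m$. Such an ideal $\mathfrak p$ has a generator in $\mathcal A$. By Dirichlet's unit theorem, we can choose it with all conjugates of size $O((\norm\mathfrak p)^{1/D})$. Hence $|\mathcal A\cap\OO_K(X)|\gg X^D/\log X$. On the other hand, there is a constant $C$ such that a prime ideal $\mathfrak p$ has no generator in $\OO_K(X)$ if $\norm\mathfrak p>CX^D$, and has
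\[
O\big((1+\log(CX^D/\norm\mathfrak p))^{D-1}\big)
\]
of them otherwise. Summing over dyadic ranges of $\norm\mathfrak p$ gives $|\mathcal P\cap\OO_K(X)|\ll X^D/\log X$.

Thus Theorem \ref{thm:constellations} applies, and we put $c=\lambda/\nu$. Since $\nu(b_1-b_2)\in\mathfrak m$, we have $v(\nu)\geq a$ and $v(\lambda)=0$ for $v\in S_0$. This gives (1). If $v(c-b)>0$, then $v$ is generated by $\lambda-\nu b\in\mathcal A$, which gives (2).
\end{proof}

We also need the fibre above $c$ to be connected, and $c$ to be large at the archimedean places. Both can be achieved by a bounded translation.

\begin{lemma}\label{lem:translate}
Let $Y\to U$ be a $G$-cover over $K$, let $M/K$ be a finite extension and $T>0$. There is a finite set $J\subset\Z$ with the following property. For all but finitely many $c\in K$, there is $j\in J$ such that $c+j\in U(K)$, all complex conjugates of $c+j$ have absolute value greater than $T$, and $\theta_{c+j}(\Gal_M)=G$.
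\end{lemma}

\begin{proof}
Let $J$ consist of $[K:\Q]+3$ integers whose mutual distances exceed $2T$ and for which the sets $B-j$ are pairwise disjoint. We discard those $c$ that lie in one of these sets. For each embedding $K\to\mathbf C$, at most one $j\in J$ violates the size condition. So it suffices to show that, for all but finitely many $c$, at most two $j\in J$ have $\theta_{c+j}(\Gal_M)\neq G$.

Suppose that $\theta_{c+j_i}(\Gal_M)=H_i\neq G$ for three distinct $j_1,j_2,j_3\in J$. Let $Y_i$ be the smooth projective model of $Y/H_i$, mapping to $\PP^1$ by $x-j_i$, where $x$ is the coordinate on $U$. Then the fibre product $Z$ of $Y_1,Y_2,Y_3$ over $\PP^1$ has an $M$-point above $c$.

The three branch loci are pairwise disjoint and $\PP^1_{\bar K}$ is simply connected, so $Z$ is smooth and geometrically connected. The degree $d_i$ of $Y_i\to\PP^1$ is at least $2$, and its ramification divisor has degree at least $2d_i-2\geq d_i$. The Riemann--Hurwitz formula gives
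\[
2g(Z)-2\geq(-2+3)\,d_1d_2d_3>0.
\]
By Faltings's theorem \cite{Faltings}, $Z(M)$ is finite. Only finitely many curves $Z$ occur, which proves the lemma.
\end{proof}

\subsection{Choosing the right fibre}\label{sec:fibre}
The next theorem transports a solution of an embedding problem from the fibre above $\infty$ to a connected fibre.

\begin{theorem}\label{thm:fibre}
Let $Y\to U$ be a $G$-cover over $K$. Let $\Pi$ be a finite group with a solvable normal subgroup $R$ such that $\Pi/R=G\times Q$. Let $\psi:\Gal_K\to\Pi$ be a lift of $(\theta_\infty,\kappa)$, for some morphism $\kappa:\Gal_K\to Q$. Let $S\subset\places$ be finite and $M/K$ a finite extension.

Then there are $c\in U(K)$ and a lift $\varphi:\Gal_K\to\Pi$ of $(\theta_c,\kappa)$ such that
\[
\theta_c(\Gal_M)=G\quad\text{ and }\quad\varphi(\Gal_M)\supset R,
\]
and such that the restrictions of $\varphi$ and $\psi$ to $\Gal_{K_v}$ are conjugate for all $v\in S$.
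\end{theorem}

\begin{proof}
\emph{Step 1: the group $\Delta$.} Put $n=|\Pi|$ and $\mu=\mu_{n^\infty}$. Let $K^\sharp$ be obtained by adjoining $\mu$ to the fixed field of $\ker\kappa$. The group $\Gal(K^\sharp/K)$ is topologically finitely generated, so $K^\sharp/K$ has only finitely many subextensions of degree at most $|G|$. We enlarge $M$ to contain all of them. Let
\[
\Delta=G\times\Gal(K^\sharp/K),
\]
with its natural morphism to $G\times Q$ and its natural action on $\mu$. Let $P$ and $\YY$ be as in \S\ref{sec:classes}. If $\theta_c(\Gal_M)=G$, then the field cut out by $\theta_c$ meets $M$, and hence also $K^\sharp$, only in $K$. In that case, the morphism $\Gal_K\to\Delta$ given by $\theta_c$ and restriction is admissible.

\smallskip
\emph{Step 2: Brauer classes in the family.} Let $Y_\kappa$ be the $Q$-torsor over $K$ defined by $\kappa$. The quotient
\[
X=(Y\times Y_\kappa\times\SL_m)/\Pi
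\]
is smooth over $U$, and its fibre $X_c$ above $c\in U(K)$ is $V_{(\theta_c,\kappa)}$. The lift $\psi$ comes from a point $x_\infty\in X_\infty(K)$. The cover $Y$ and the structure map of $U$ define a morphism from $\pi=\pi_1(U)$ to $\Delta$. If $\widetilde U$ is the universal cover of $U$, then $\widetilde U\times\SL_m\to X$ is a Galois cover with group $P\times_\Delta\pi$.

We claim that $H^3(\pi,\mu)=0$. The geometric fundamental group $\bar\pi$ of $U$ is free profinite, so $H^q(\bar\pi,\mu)=0$ for $q\geq2$. All points of $B$ are rational. By Kummer theory, $H^1(\bar\pi,\mu)$ is therefore a sum of $|B|-1$ copies of $\bigoplus_{\ell\mid n}\Q_\ell/\Z_\ell$, with trivial Galois action. The claim follows from \eqref{eq:tate} and the Hochschild--Serre spectral sequence.

For each $y\in\YY$, we can thus choose a $2$-cochain $w_y$ of $\pi$ with $dw_y=z_y$. The cocycle $y-w_y$ of $P\times_\Delta\pi$ defines a class $\beta_y\in\Br X$. Its restriction to $X_c$ is obtained by restricting $w_y$ to a decomposition group $\Gal_K\subset\pi$ at $c$. By Lemma \ref{lem:classes} and the remark following it,
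\begin{equation}\label{eq:generate}
\parbox{0.8\textwidth}{if $\theta_c(\Gal_M)=G$, then every element of $\Br_\nr X_c$ is the sum of a constant class and the restriction of some $\beta_y$.}
\end{equation}

\smallskip
\emph{Step 3: sections near the branch points.} Let $b\in B$, and let $F$ be the fraction field of the strict henselisation of $\A^1_K$ at $b$. Then $\Gal_F\simeq\widehat\Z$ and $\Br F=0$. The natural morphism $\Gal_F\to G\times Q$ lifts to $\Pi$, as $\widehat\Z$ is free. So $X$ has an $F$-point above the tautological point of $U(F)$, and all $\beta_y$ vanish at it.

By a limit argument, there are an \'etale morphism of finite type $C_b\to\A^1_K$, a closed point $p_b\in C_b$ above $b$ that is the only point above $B$, and a $U$-morphism
\begin{equation}\label{eq:section}
s_b:C_b\smallsetminus\{p_b\}\to X\quad\text{ with }\quad s_b^*\beta_y=0\text{ for all }y\in\YY.
\end{equation}
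Let $E/K$ be a finite Galois extension containing the residue fields of all the $p_b$.

\smallskip
\emph{Step 4: integral models.} We enlarge $S$ so that it contains the archimedean places and at least one finite place, and so that the following hold. Let $\mathcal U$ be the complement in $\PP^1_{\OO_S}$ of the sections $b\in B$. The morphism $X\to U$ extends to a smooth morphism $\mathcal X\to\mathcal U$ whose fibres are homogeneous spaces of $\SL_m$. The classes $\beta_y$ extend to $\Br\mathcal X$, and $x_\infty\in\mathcal X(\OO_S)$. Each $C_b$ extends to an \'etale scheme $\mathcal C_b$ over $\A^1_{\OO_S}$, and $p_b$ extends to a point of $\mathcal C_b$ over the $S$-integers of $E$.

Let $v\in S$. By the implicit function theorem, $X(K_v)\to U(K_v)$ has a continuous section through $x_\infty$, defined on a neighbourhood $W_v$ of $\infty$. We shrink $W_v$ so that the values of the $\beta_y$, and the conjugacy class of the associated morphism $\Gal_{K_v}\to\Pi$, are constant along this section.

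\smallskip
\emph{Step 5: the choice of $c$.} Choose $T$ such that $W_v$ contains all elements of absolute value greater than $T$, for every archimedean $v$. Let $J$ be given by Lemma \ref{lem:translate}. Apply Lemma \ref{lem:supply} to the set $\{b-j: b\in B,\ j\in J\}$, the field $E$, the finite places in $S$ and a large integer $a$. For $a$ large enough, the resulting element $c_0$ is not one of the finitely many exceptions in Lemma \ref{lem:translate}. A suitable translate $c=c_0+j\in U(K)$ then satisfies
\begin{equation}\label{eq:c}
\begin{aligned}
&\theta_c(\Gal_M)=G,\\
&c\in W_v\text{ for all }v\in S,\text{ and}\\
&\text{each }v\notin S\text{ with }v(c-b)>0\text{ for some }b\in B\text{ splits completely in }E.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 6: local points on $X_c$.} For $v\in S$, let $x_v\in X_c(K_v)$ be the value at $c$ of the section from Step 4. Then $\beta_y(x_v)=\beta_y(x_\infty)$ in $\Br K_v$.

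If $v\notin S$ and $v(c-b)\leq0$ for all $b\in B$, then $c\in\mathcal U(\OO_v)$. By Lang's theorem and Hensel's lemma, there is $x_v\in\mathcal X(\OO_v)$ above $c$. We have $\beta_y(x_v)=0$, as $\Br\OO_v=0$.

If $v\notin S$ and $v(c-b)>0$, then $v$ splits completely in $E$. So $p_b$ gives a point of $\mathcal C_b(\OO_v)$ above $b$. Since $\mathcal C_b$ is \'etale over the line and $c\equiv b\bmod v$, Hensel's lemma gives a point of $\mathcal C_b(\OO_v)$ above $c$. Let $x_v\in X_c(K_v)$ be its image under $s_b$, which is defined because $c\neq b$. Then $\beta_y(x_v)=0$ by \eqref{eq:section}.

For all $y\in\YY$, we conclude that
\[
\sum_{v\in\places}\inv_v\beta_y(x_v)=\sum_{v\in S}\inv_v\beta_y(x_\infty)=\sum_{v\in\places}\inv_v\beta_y(x_\infty)=0,
\]
since $x_\infty\in\mathcal X(\OO_S)$ and by global reciprocity. By \eqref{eq:generate} and \eqref{eq:c}, the family $(x_v)$ satisfies \eqref{eq:BM} on $X_c$. Lemma \ref{lem:proper} now yields $\varphi$.
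\end{proof}

\subsection{Prescribed norms}\label{sec:norms}
In view of Lemma \ref{lem:cover}, Theorem \ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:norms}
Let $K$ be a number field, and let $G_1,\ldots,G_k$, with $k\geq1$, be finite groups that admit split covers over $K$. Let $\Gamma$ be a finite group with a solvable normal subgroup $N$ such that $\Gamma/N\simeq G_1\times\cdots\times G_k$. Let $\alpha_1,\ldots,\alpha_t\in K^\times$, let $S\subset\places$ be finite and $M/K$ a finite extension.

Then there is a Galois extension $L/K$ with group $\Gamma$, linearly disjoint from $M$, such that all places in $S$ split completely in $L$ and $\{\alpha_1,\ldots,\alpha_t\}\subset\norm_{L/K}(L^\times)$.
\end{theorem}

\begin{proof}
Put $e=|\Gamma|$ and $A=\mu_e^t$. Let $Q_0$ be the Galois group of $K(\mu_e,\sqrt[e]{\alpha_1},\ldots,\sqrt[e]{\alpha_t})/K$, with projection $\kappa_0:\Gal_K\to Q_0$. Consider the Kummer cocycle
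\[
\xi:Q_0\to A,\qquad\xi(\sigma)=\big(\sigma(\sqrt[e]{\alpha_i})/\sqrt[e]{\alpha_i}\big)_{1\leq i\leq t}.
\]
The group $\Gamma\times Q_0$ acts on the group $A^\Gamma$ of maps $f:\Gamma\to A$ by $((\gamma,\sigma)f)(x)=\sigma(f(\gamma^{-1}x))$. As $\xi$ is a cocycle,
\[
\Pi=\Big\{(f,\gamma,\sigma)\in A^\Gamma\rtimes(\Gamma\times Q_0)\ :\ \prod_{x\in\Gamma}f(x)=\xi(\sigma)\Big\}
\]
is a subgroup. It maps onto $\Gamma\times Q_0$ with abelian kernel. So the preimage $R$ of $N\times1$ is solvable, and $\Pi/R=G_1\times\cdots\times G_k\times Q_0$.

For $\sigma\in\Gal_K$, let $f_\sigma\in A^\Gamma$ take the value $\xi(\kappa_0(\sigma))$ at $1\in\Gamma$ and the value $1$ elsewhere. Then $\psi_0(\sigma)=(f_\sigma,1,\kappa_0(\sigma))$ defines a morphism $\psi_0:\Gal_K\to\Pi$ whose $\Gamma$-component is trivial.

We construct $\psi_1,\ldots,\psi_k$ successively. The $G_i$-component of $\psi_{i-1}$ will be trivial, and so it agrees with $\theta_\infty$ for a split $G_i$-cover. We obtain $\psi_i$ by applying Theorem \ref{thm:fibre} to $\psi_{i-1}$, with $G=G_i$ and with $Q$ the product of the other factors of $\Pi/R$. As the finite extension in that theorem, we take the compositum of $M$ and the fields cut out by the components of $\psi_{i-1}$ in $G_1,\ldots,G_{i-1}$. Modulo $R$, this step changes only the $G_i$-component.

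Write $\psi_k=(f,\rho,\kappa_0)$. By construction, $\rho(\Gal_M)$ maps onto $G_1\times\cdots\times G_k$ and contains $N$. Hence $\rho(\Gal_M)=\Gamma$. The field $L$ cut out by $\rho$ therefore has Galois group $\Gamma$ and is linearly disjoint from $M$. For $v\in S$, the restrictions of $\psi_k$ and $\psi_0$ to $\Gal_{K_v}$ are conjugate, so $v$ splits completely in $L$.

Let $\Gal_K$ act on $A^\Gamma$ through $(\rho,\kappa_0)$. Then $f$ is a $1$-cocycle, and $A^\Gamma$ is the module induced from the $\Gal_L$-module $A$. By Shapiro's lemma and Kummer theory, $H^1(K,A^\Gamma)=(L^\times/L^{\times e})^t$. The product map $A^\Gamma\to A$ induces the corestriction, which is the norm to $(K^\times/K^{\times e})^t$. By the definition of $\Pi$, it sends the class of $f$ to $(\alpha_1,\ldots,\alpha_t)$. So each $\alpha_i$ lies in $\norm_{L/K}(L^\times)K^{\times e}$. This group equals $\norm_{L/K}(L^\times)$, because $e=[L:K]$.
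\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profinite}]
Let $\mathcal N\subset\mathcal G$ be open, normal and prosolvable, and put $G=\mathcal G/\mathcal N$. Every finite quotient of $\mathcal G$ is a quotient of an extension $\Gamma$ of $G$ by a finite solvable group. Apply Theorem \ref{thm:main} to $\Gamma$ over $K_G$. A norm from $L$ is also a norm from every subextension of $L$.
\end{proof}

\section{Embedding problems after a base change}\label{sec:basechange}

In this section we prove Theorem \ref{thm:basechange}. We put $n=|G|$ and $\mu=\mu_{n^\infty}$.

\subsection{Finding the field $K'$}
Let $\Sigma\subset\places$ consist of the places that divide $n\infty$ or ramify in $L$. We first choose $K_1/K$, linearly disjoint from $L$, such that all places above $\Sigma$ split completely in $LK_1/K_1$. There are two ways to do so.

By \cite[Lemma 4.1.2]{CHT}, there is a solvable Galois extension of $K$ that is linearly disjoint from a given Galois extension and has prescribed Galois completions at finitely many places. We can take such an extension with the same completions as $L$ at $\Sigma$.

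Alternatively, choose a monic polynomial of degree $n$ over $K$ that is close, at the places in $\Sigma$, to the minimal polynomial of a primitive element of $L/K$, and that is Eisenstein at some $v_0\notin\Sigma$. Let $K_1$ be generated by a root. Then $K_1\otimes K_v\simeq L\otimes K_v$ for $v\in\Sigma$, by Krasner's lemma. Moreover $K_1$ is totally ramified at $v_0$, and hence linearly disjoint from $L$.

In either case, $LK_1/K_1$ is everywhere unramified with group $G$, and split completely at the places dividing $n\infty$. Put
\[
K_\infty=LK_1(\mu)\quad\text{ and }\quad\Delta=\Gal(K_\infty/K_1).
\]
The extension $K_\infty/K_1$ is unramified outside $n\infty$, and $\Delta$ is topologically finitely generated.

Choose a prime $p\equiv1\bmod n$ that is unramified in $K_1/\Q$. Let $K'$ be the compositum of $K_1$ with the subfield of $\Q(\zeta_p)$ of degree $n$. Then $K'/K_1$ has degree $n$ and is totally ramified above $p$. It is therefore linearly disjoint from $K_\infty$, so that
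\begin{equation}\label{eq:onto}
\Gal_{K'}\to\Delta\text{ is surjective.}
\end{equation}
In particular, $K'$ is linearly disjoint from $L$ over $K$. With the first choice of $K_1$, the extension $K'/K$ is Galois and solvable. With the second, it has degree $n^2$.

\subsection{An invariant}\label{sec:invariant}
Let $\Gamma\to G$ be an epimorphism of finite groups. Let $\Pi$ be a minimal subgroup of $\Gamma$ that maps onto $G$, and let $R$ be the kernel of $\Pi\to G$. Then $R$ lies in the Frattini subgroup of $\Pi$, so it is nilpotent. Every prime factor $\ell$ of $|\Pi|$ divides $n$. Otherwise, the Sylow $\ell$-subgroup of $R$ would be a normal Sylow subgroup of $\Pi$. It would have a complement by the Schur--Zassenhaus theorem, contradicting minimality.

We are thus in the situation of \S\ref{sec:classes}. Let $P$ and $\YY$ be as there, and let $V$ be the variety $V_\rho$ over $K_1$. Fix $y\in\YY$, choose a cochain $w$ of $\Gal_{K_1}$ with $dw=z_y$, and let $\beta_y\in\Br V$ be the class of $y-w$.

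Let $F/K_1$ be a finite extension and $v$ a place of $F$. We call a point of $V(F_v)$ \emph{standard} if its lift is trivial in case $v\mid n\infty$, and unramified otherwise. Standard points exist by our choice of $K_1$. They remain standard over finite extensions of $F_v$.

\begin{lemma}\label{lem:invariant}
The value $\beta_y(x_v)$ is the same for all standard points $x_v\in V(F_v)$, and it vanishes for almost all $v$. The sum
\[
I_y(F)=\sum_{v\in\Omega_F}\inv_v\beta_y(x_v)
\]
vanishes whenever $n$ divides $[F:K_1]$.
\end{lemma}

\begin{proof}
For $v\mid n\infty$, all standard points have the same lift. Let $v\nmid n\infty$. Two standard points give morphisms $s,s':\Gal_{F_v}\to P$ that agree in $\Delta$. Both factor through $\Gal(F_v^{\nr}/F_v)\simeq\widehat\Z$, since $K_\infty/K_1$ is unramified at $v$. The two values of $\beta_y$ differ by the class of $s^*y-s'^*y$. This cocycle is inflated from $\widehat\Z$, and $H^2(\widehat\Z,\mu)=0$. The cochain $w$ factors through a finite quotient of $\Gal_{K_1}$. So for almost all $v$ the cocycle $s^*y-w$ is itself inflated from $\widehat\Z$, and $\beta_y(x_v)=0$.

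We may now compute $I_y(F)$ with standard points that come from $K_1$. Restriction multiplies local invariants by local degrees, so
\[
I_y(F)=[F:K_1]\,I_y(K_1).
\]
Over $LK_1$, the morphism $\rho$ is trivial. Its trivial lift gives a rational point that is standard at all places. By global reciprocity, $nI_y(K_1)=I_y(LK_1)=0$.
\end{proof}

\subsection{Solving the embedding problems}

\begin{proof}[Proof of Theorem \ref{thm:basechange}]
By \eqref{eq:onto} and Lemma \ref{lem:classes}, every element of $\Br_\nr V_{K'}$ is the sum of a constant class and the restriction of some $\beta_y$. By Lemma \ref{lem:invariant}, any family of standard points over $K'$ therefore satisfies \eqref{eq:BM}. Theorem \ref{thm:demeio} gives a point of $V(K')$, and thus a lift $\Gal_{K'}\to\Pi\subset\Gamma$ of $\rho$.

Suppose that the kernel $N$ of $\Gamma\to G$ is solvable. The lift just found gives a rational point on the homogeneous space attached to $\Gamma$ and $N$. This point satisfies \eqref{eq:BM}. By Lemma \ref{lem:proper}, there is a lift whose image contains $N$. It is surjective, because $\rho(\Gal_{K'})=G$.
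\end{proof}

If the extension comes from a cover, then the conclusion persists over all larger fields.

\begin{corollary}
Suppose that $G$ is the Galois group of a regular extension of $K(x)$ with $K$-rational branch points. Then there is a solvable Galois extension $K'/K$ such that every extension of $G$ by a finite solvable group is a Galois group over every number field containing $K'$.
\end{corollary}

\begin{proof}
By Hilbert's irreducibility theorem, there is a $G$-cover over $K$ with $\theta_\infty$ surjective. Let $K'$ be given by Theorem \ref{thm:basechange} for $\rho=\theta_\infty$. Over any number field containing $K'$, the morphism $\theta_\infty$ lifts to the given group extension. Now apply Theorem \ref{thm:fibre} with $Q=1$.
\end{proof}

\section{Illustrations}\label{sec:illustrations}

The bound in Lemma \ref{lem:cover} is often far from optimal. In both examples below, we obtain a split cover over a small field by removing the ramification at one branch point.

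\subsection{Extensions of $\SL_2(\F_p)$ over $\Q(\zeta_p,\sqrt[p]{2})$}
Let $p\geq5$ be prime. The universal elliptic curve over the modular curve $Y_1(4)=\PP^1\smallsetminus\{0,1/16,\infty\}$ is
\[
\mathcal E:\quad y^2+xy+sy=x^3+sx^2,
\]
with discriminant $s^4(1-16s)$ and $c_4=1-16s+16s^2$. Over $\Q(\zeta_p)$, its $p$-torsion defines an $\SL_2(\F_p)$-torsor. This torsor is geometrically connected, because $\Gamma_1(4)$ maps onto $\SL_2(\F_p)$. As $\SL_2(\F_p)$ is perfect, the torsor stays geometrically connected after the substitution $s=u^p$.

At $s=0$ the reduction is split multiplicative, with Tate parameter $q\in s^4(1+s\Q[[s]])$. This is a $p$-th power in $\Q((u))$, so all of $\mathcal E[p]$ is rational over $\Q(\zeta_p)((u))$. Hence the new cover is unramified and completely split above $u=0$. Its branch points lie among $u=\infty$ and the solutions of $u^p=1/16$. We have found a split $\SL_2(\F_p)$-cover over $\Q(\zeta_p,\sqrt[p]{2})$, and dividing by the centre gives a split $\PSL_2(\F_p)$-cover.

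By Theorem \ref{thm:norms}, every extension of a power of $\PSL_2(\F_p)$ by a finite solvable group is a Galois group, with prescribed norms, over every number field containing $\zeta_p$ and $\sqrt[p]{2}$. This includes all finite Frattini covers of $\PSL_2(\F_p)$, and the groups $\SL_2(A)$ for all finite local rings $A$ with residue field $\F_p$.

\subsection{Extensions of the Monster}
Let $G$ be the Monster. Thompson \cite{Thompson} constructed a regular extension of $\Q(s)$ with group $G$, branched at three rational points, with inertia classes $2A$, $3B$ and $29A$. We place the branch points at $1$, $\infty$ and $0$, respectively. The centraliser of an element of order $29$ is cyclic of order $87$, see \cite{ATLAS}.

Over $\Q(\zeta_{29})$, a decomposition group above $s=0$ centralises its inertia subgroup, and is therefore cyclic of order dividing $87$. Substitute $s=u^{29}$. The cover stays geometrically connected, as $G$ is perfect, and becomes unramified above $u=0$ by Abhyankar's lemma. Its branch points lie among $\infty$ and the $29$-th roots of unity. The fibre above $u=0$ splits over a cyclic extension $K_0/\Q(\zeta_{29})$ of degree dividing $87$.

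So there is a split $G$-cover over the solvable number field $K_0$, whose degree divides $2436$. Over every number field containing $K_0$, every extension of the Monster by a finite solvable group is the Galois group of an extension from which any finitely many given elements are norms.

\begin{thebibliography}{99}

\bibitem{Borovoi} M.~Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. \textbf{473} (1996), 181--194.

\bibitem{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{108} (2008), 1--181.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, 1985.

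\bibitem{Demeio} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{FLN} C.~Frei, D.~Loughran and R.~Newton, \emph{Number fields with prescribed norms}, with an appendix by Y.~Harpaz and O.~Wittenberg, Comment. Math. Helv. \textbf{97} (2022), 133--181.

\bibitem{FR} C.~Frei and R.~Richard, \emph{Constructing abelian extensions with prescribed norms}, arXiv:2006.08968.

\bibitem{FK} M.~Fried and Y.~Kopeliovich, \emph{Applying modular towers to the inverse Galois problem}, in: Geometric Galois actions 2, Cambridge University Press, 1997.

\bibitem{Harari} D.~Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem{HSW} Y.~Harpaz, A.~N.~Skorobogatov and O.~Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. \textbf{150} (2014), 2095--2111.

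\bibitem{HW16} Y.~Harpaz and O.~Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016), 229--295.

\bibitem{HW24} Y.~Harpaz and O.~Wittenberg, \emph{Supersolvable descent for rational points}, Algebra Number Theory \textbf{18} (2024), 787--814.

\bibitem{KMMSY} W.~Kai, M.~Mimura, A.~Munemasa, S.~Seki and K.~Yoshino, \emph{Constellations in prime elements of number fields}, arXiv:2012.15669.

\bibitem{Kim} M.~Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818.

\bibitem{LA} G.~Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5393--5408.

\bibitem{Neukirch} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. \textbf{53} (1979), 135--164.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

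\bibitem{PS} A.~P\'al and T.~M.~Schlank, \emph{Brauer--Manin obstruction to the local-global principle for the embedding problem}, Int. J. Number Theory \textbf{18} (2022).

\bibitem{SerreDurham} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Tate} J.~Tate, \emph{Global class field theory}, in: Algebraic number theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem{Thompson} J.~G.~Thompson, \emph{Some finite groups which appear as $\Gal\,L/K$, where $K\subseteq\Q(\mu_n)$}, J. Algebra \textbf{89} (1984), 437--499.

\end{thebibliography}

\end{document}
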